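\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\gnp}{\ensuremath{\mathcal{G}_{n,p}}}
\newcommand{\cf}{\mathcal{F}}

\title{A Short Proof That Maker Wins Fast on Random Boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clemens, Ferber, Krivelevich and Liebenau showed that, on a typical
board $G\sim\gnp$ of large enough polylogarithmic average degree,
Maker builds a perfect matching, a Hamilton cycle or a $k$-connected
spanning subgraph in $n/2+o(n)$, $n+o(n)$ or $kn/2+o(n)$ moves,
respectively. We give a short proof of all three results which quotes
only Chernoff's bound and Beck's criterion. It works for every
$p=\omega(\ln^3 n/n)$, whereas the original exponents were larger than
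$12$ for matchings and larger than $100$ for the other two games.
\end{abstract}

\section{Introduction}\label{sec:intro}

A $(1:b)$ \emph{Maker-Breaker game} is specified by a finite
\emph{board} $X$ and a family of \emph{winning sets}. In each round
Breaker claims $b$ free elements of $X$, and then Maker claims one.
Maker's aim is to occupy a winning set. We consider three games whose
board is the edge set of an $n$-vertex graph $G$. In the \emph{perfect
matching game} $\mathcal M_n(G)$ Maker needs a matching with
$\lfloor n/2\rfloor$ edges, in the \emph{Hamiltonicity game}
$\mathcal H_n(G)$ he needs a Hamilton cycle, and in the
\emph{$k$-connectivity game} $\mathcal C_n^k(G)$ he needs a
$k$-vertex-connected spanning subgraph. These tasks take at least
$\lfloor n/2\rfloor$, $n$ and $kn/2$ moves, respectively.

For $G=K_n$ and $b=1$, Maker can match these bounds up to an additive
constant \cite{HKSS,HS,FH}. Brustle, Clusiau, Narayan, Ndiaye, Reed
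and Seamone \cite{BCPM,BCHam} showed that on $K_n$ the first two
bounds remain asymptotically attainable for $b$ as large as
$(1-o(1))n/\ln n$.

Games on the random board $G\sim\gnp$ go back to Stojakovi\'c and
Szab\'o \cite{SS}. For our three games, hitting time results were
obtained in \cite{BFHK}, and the threshold bias was found in
\cite{FGKN}. The speed of Maker's win was determined by Clemens,
Ferber, Krivelevich and Liebenau \cite{CFKL}. For fixed $b$ and
$p\geq \ln^K n/n$, they proved that a.a.s.\ Maker exceeds the three
trivial bounds by only $o(n)$ moves. Here $K>12$ for the perfect
matching game, and $K>100$ for the other two games.

The purpose of this paper is to give a simpler proof of their
theorems, in a somewhat stronger form. Put
\[
\tau:=\frac{n\ln n}{(np)^{1/3}},
\]
and note that $\tau=o(n)$ whenever $p=\omega(\ln^3n/n)$.

\begin{theorem}\label{thm:PM}
Fix an integer $b\geq1$ and suppose that $p=\omega(\ln^3n/n)$. For
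$G\sim\gnp$, a.a.s.\ Maker can win the $(1:b)$ game $\mathcal M_n(G)$
in $n/2+O(\tau)$ moves.
\end{theorem}

\begin{theorem}\label{thm:Ham}
Fix an integer $b\geq1$ and suppose that $p=\omega(\ln^3n/n)$. For
$G\sim\gnp$, a.a.s.\ Maker can win the $(1:b)$ game $\mathcal H_n(G)$
in $n+O(\tau)$ moves.
\end{theorem}

\begin{theorem}\label{thm:Con}
Fix integers $b\geq1$ and $k\geq2$ and suppose that
$p=\omega(\ln^3n/n)$. For $G\sim\gnp$, a.a.s.\ Maker can win the
$(1:b)$ game $\mathcal C_n^k(G)$ in $kn/2+O(\tau)$ moves.
\end{theorem}

We keep the overall plan of \cite{CFKL}. Maker sets aside a small
vertex set $U$, builds most of his structure greedily outside $U$, and
finishes with an expander on the leftover set $W\supseteq U$. The
difficulty is that $W$ depends on Breaker's play, and Breaker has
linearly many moves in which to damage it. In \cite{CFKL} this is
handled by a box game that protects the degrees, a random
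sparsification of the leftover graph, two further games played in
parallel, and a case analysis for the expansion.

We replace all of these by one observation about the trick of fake
moves: \emph{Maker need not decide in advance where the fake moves are
spent} (Lemma~\ref{lem:fake}). From the outset he plays a single,
heavily biased auxiliary game that provides expansion for all possible
sets $W$ at once. Playing it to the end would take too long. But once
$W$ is known, he directs the fake moves into $W$, and the part of the
game that matters is over after $o(n)$ moves.

The other steps become shorter too. One depth-first search replaces
the three stages in which \cite{CFKL} builds a long path. A direct
rotation argument replaces the Hamilton-connectedness criterion of
\cite{HKS}. Finally, the $k$-connectivity game needs neither Hamilton
cycles nor a bipartite version of Theorem~\ref{thm:PM}.

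Apart from the observation above, our ingredients are known, and we
prove the versions we need. The depth-first search argument is due to
Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}, and it appears as a
strategy for Maker in \cite{KS}. Rotations are due to P\'osa
\cite{Posa}, and Krivelevich \cite{Kri} used them to turn Maker's
expander into a Hamiltonian graph. Rotations preserving a given edge
appear in \cite{FKN}, and rotations with pivots in a small core appear
in \cite{BCHam}. The union bound that supplies closing edges on a
random board follows \cite{FGKN}. The passage from expansion to
$k$-connectivity is as in \cite{BFHK}. The paths and matchings of
Section~\ref{sec:Con} are a relaxed form of the graph from \cite{FH}
that is used in \cite{CFKL}.

Section~\ref{sec:aux} contains the tools. The three theorems are
deduced in Sections~\ref{sec:PM}, \ref{sec:Ham} and \ref{sec:Con}, and
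Section~\ref{sec:open} records two remaining questions.

\subsection{Notation and terminology}

The board is always a graph $G$ on a vertex set $V$ of size $n$, where
$n$ is large. Maker's current graph is $M$, and an edge of $G$ is
\emph{free} if neither player owns it. For $X,Z\subseteq V$, not
necessarily disjoint, $E(X,Z)$ is the set of edges $xz$ of $G$ with
$x\in X$ and $z\in Z$. We write $E(X)$ for $E(X,X)$. For a graph $H$,
the set $N_H(X)$ consists of all vertices with a neighbor in $X$; it
may intersect $X$. For an edge $e$ of $H$, consider the longest paths
among all paths of $H$ that contain $e$. We write $D(H,e)$ for the set
of unordered pairs that occur as the two ends of such a path.

Throughout, $b\geq1$ and $k\geq2$ are fixed, with $k=2$ in the first
two games, and $p=\omega(\ln^3n/n)$. Implicit constants may depend on
$b$ and $k$. We set
\[
u:=\left\lceil\frac{n}{(np)^{1/3}}\right\rceil,\qquad
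q:=\left\lfloor\frac{up}{8(k+5)\ln n}\right\rfloor,\qquad
r:=\left\lfloor\frac qb\right\rfloor,
\]
and we fix a set $U\subseteq V$ of size $5u$ before $G$ is sampled.
Then $n^{2/3}\leq u=o(\tau)$ and
\begin{equation}\label{eq:par}
up=\omega(\ln^2n),\qquad u^2p=\omega(n\ln n),\qquad
n/q\leq u^2p/q=O(\tau).
\end{equation}
In particular, $q$ and $r$ tend to infinity.

\section{Auxiliary results}\label{sec:aux}

The only probabilistic tool is Chernoff's bound (see \cite{JLR}).

\begin{lemma}\label{lem:Che}
A binomial random variable $Z$ with mean $\mu$ satisfies
$\Pr[Z<\mu/2]\leq e^{-\mu/8}$ and $\Pr[Z>2\mu]\leq e^{-\mu/3}$.
\end{lemma}

\subsection{Basic positional games results}

We use the following case of Beck's biased version of the
Erd\H{o}s--Selfridge criterion \cite[Theorem 20.1]{Beck}.

\begin{theorem}\label{thm:Beck}
Let $q$ be a positive integer, and let $\cf$ be a family of subsets of
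a finite set $X$ with
\begin{equation}\label{eq:Beck}
\sum_{F\in\cf}2^{-|F|/q}<\frac12 .
\end{equation}
Suppose that in each round the first player claims $q$ elements of $X$
and the second player claims one. Then the second player has a
strategy to claim an element of every $F\in\cf$.
\end{theorem}

In the classical trick of fake moves \cite{Beck}, Maker shortens a
game by pretending that his opponent claims additional elements. In
the following variant he shortens only one part of the game, and he
selects that part during play.

\begin{lemma}[Postponed fake moves]\label{lem:fake}
Let $q\geq2b$ and $r=\lfloor q/b\rfloor$, and let $\cf\subseteq2^X$
satisfy \eqref{eq:Beck}. In a $(1:b)$ game on $X$, Maker can play as
follows. For as long as he wishes, he reserves his moves number
$r,2r,3r,\dots$ and uses the other moves in any way he likes. He then
chooses any set $X'\subseteq X$. After at most $2|X'|/q+2$ further
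moves, he owns an element of every $F\in\cf$ with $F\subseteq X'$.
\end{lemma}

\begin{proof}
Maker imagines a second game on $X$, in which he follows the strategy
of Theorem~\ref{thm:Beck} against an opponent called Phantom. He plays
one imaginary round at each reserved move and, once $X'$ has been
chosen, at every move.

In such a round Phantom first takes those of Breaker's real elements
that he does not hold yet. There are at most $rb\leq q$ of them. He
then takes further elements that are unclaimed in the imaginary game,
until he has taken $q$ or none is left. Once $X'$ has been chosen, he
takes these further elements from $X'$ whenever possible. Maker's
imaginary answer does not belong to Phantom, and hence not to Breaker,
so Maker claims it in the real game too. (If he owns it already, or if
the imaginary game is over, he plays arbitrarily.) Thus Maker really
owns all his imaginary elements. In particular Breaker never holds one
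of them, so Phantom's moves are legal.

From the second round after the choice of $X'$ onwards, Phantom has at
most $b$ elements of Breaker to copy in each round. So he takes at
least $q-b\geq q/2$ elements of $X'$, or else exhausts $X'$. After at
most $2|X'|/q+2$ rounds, all of $X'$ is claimed in the imaginary game.
Maker's strategy never lets Phantom occupy a whole member of $\cf$, so
every member contained in $X'$ now has an element of Maker.
\end{proof}

\subsection{Properties of \gnp}

Call $(X,Y)$ a \emph{test pair} if $X\subseteq V$, $Y\subseteq U$,
$1\leq|X|\leq u$ and $|Y|=3|X|+k$. There are at most
$n^{4s+k}\leq n^{(k+4)s}$ test pairs with $|X|=s$.

\begin{lemma}\label{lem:gnp}
A.a.s.\ $G\sim\gnp$ has the following properties.
\begin{description}
\item[(A1)] $|E(X,U\setminus Y)|\geq|X|up/4$ for every test pair
$(X,Y)$.
\item[(A2)] $|E(W)|\leq4k^4u^2p$ whenever $|W|\leq2k^2u$.
\item[(A3)] $|E(S,T)|>(b+1)kn$ for all disjoint sets $S,T$ of size
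$u$.
\item[(A4)] If $H\subseteq K_n$ has at most $kn$ edges, $e\in E(H)$
and $|D(H,e)|\geq u^2/2$, then more than $(b+1)kn$ pairs in $D(H,e)$
are edges of $G$.
\end{description}
\end{lemma}

\begin{proof}
We combine Lemma~\ref{lem:Che} and \eqref{eq:par} with union bounds.

For a test pair with $|X|=s$ we have $|U\setminus Y|\geq2u-k$, so
$E(X,U\setminus Y)$ has at least $s(2u-k-1)/2\geq su/2$ potential
edges. Hence (A1) fails with probability at most
$\sum_{s\geq1}n^{(k+4)s}e^{-sup/16}=o(1)$.

In (A2), $|E(W)|$ is stochastically dominated by
$\mathrm{Bin}(2k^4u^2,p)$, so the failure probability is at most
$2^ne^{-2k^4u^2p/3}=o(1)$.

Properties (A3) and (A4) together concern at most $4^n+n^{2kn}$ sets
of pairs. These sets do not depend on $G$, and each has size at least
$u^2/2$. With probability at least
$1-(4^n+n^{2kn})e^{-u^2p/16}=1-o(1)$, each of them contains at least
$u^2p/4>(b+1)kn$ edges of $G$.
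\end{proof}

From now on $G$ is a fixed graph satisfying (A1)--(A4). At most
$(b+1)kn$ edges are claimed in the first $kn$ rounds. During these
rounds, therefore, each of the sets in (A3) and (A4) contains a free
edge. This gives Maker two greedy procedures.

\begin{lemma}\label{lem:greedy}
Maker can achieve each of the following, using moves that need not be
consecutive, provided they lie within the first $kn$ rounds.
\begin{itemize}
\item[(i)] Given disjoint sets $A,A'\subseteq V$ with
$u\leq|A|\leq|A'|$, he claims a matching of size $|A|-u$ between them
in $|A|-u$ moves.
\item[(ii)] Given $A\subseteq V$ with $|A|\geq2u$, he claims in at
most $|A|$ moves a path in $G[A]$ that misses fewer than $2u$ vertices
of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) While both sides have at least $u$ unmatched vertices, (A3)
provides a free edge that extends the matching.

(ii) Maker maintains a partition of $A$ into a set $T$ of unvisited
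vertices, a set $S$ of discarded vertices, and the vertex set of a
path $P$ that he owns. Initially $T=A$. While $|T|>u$, he repeats the
following step. If $P$ is empty, he moves a vertex of $T$ to $P$. If
there is a free edge from the last vertex of $P$ to $T$, he claims it
and thereby extends $P$. Otherwise he moves the last vertex of $P$ to
$S$.

Vertices only travel from $T$ to $P$ to $S$, and each claimed edge
removes a vertex from $T$. So the process reaches $|T|=u$ within $|A|$
moves. There is never a free edge between $S$ and $T$, and hence
$|S|<u$ by (A3).
\end{proof}

\subsection{Expanders}

\begin{definition}
A graph $H$ with $U\subseteq V(H)\subseteq V$ is a
\emph{$U$-expander} if
\[
|N_H(X)\cap U|>3|X|+k\qquad\text{for every }X\subseteq V(H)
\text{ with }1\leq|X|\leq u.
\]
\end{definition}

This property is preserved when edges are added to $H$.

\begin{lemma}\label{lem:conn}
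Every $U$-expander $H$ is $k$-connected.
\end{lemma}

\begin{proof}
Let $|S|<k$, and let $C$ be the vertex set of a component of $H-S$.
Take $X\subseteq C$ of size $\min\{|C|,u\}$. Since
$N_H(X)\subseteq C\cup S$, we get $|C\cap U|>3|X|$. So $X\neq C$,
which means that $|X|=u$ and $|C\cap U|>3u>|U|/2$. There can be only
one such component.
\end{proof}

Next comes P\'osa's argument. We allow only pivots in $U$, so that an
edge disjoint from $U$ is never broken.

\begin{lemma}\label{lem:Posa}
Let $H$ be a $U$-expander, and let $e$ be an edge of $H$ with no end
in $U$. Then $|D(H,e)|\geq u^2/2$. Moreover, for every $vw\in D(H,e)$,
the graph $H+vw$ contains a Hamilton cycle through $e$, or a path
through $e$ that is longer than all such paths in $H$.
\end{lemma}

\begin{proof}
Let $Q$ be a longest path through $e$, and let $v$ be one of its ends.
Given a path $v\dots zz'\dots t$ with $z\in U$ and $tz\in E(H)$, a
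\emph{rotation} replaces the edge $zz'$ by $tz$. The result is a path
from $v$ to $z'$ on the same vertex set. (If $z'=t$, nothing changes.)
A rotation never deletes $e$, because $z\in U$. Let $R$ be the set of
ends, other than $v$, of $Q$ and of all paths obtained from $Q$ by
sequences of rotations.

We claim that every $z\in N_H(R)\cap U$ belongs to $R$ or is adjacent
on $Q$ to a vertex of $R$. Suppose that $z$ is a counterexample. Let
$t\in R$ be a neighbor of $z$, and let $Q'$ be a rotated path from $v$
to $t$. As $Q'$ cannot be extended, $z$ lies on $Q'$, and one more
rotation shows that its successor $z'$ on $Q'$ is in $R$. Every edge
deleted by a rotation has an end in $R$, so all edges of $Q$ at $z$
are still present in $Q'$. Since $z\notin R$, it has the same degree
in $Q$ as in $Q'$. Thus $zz'$ is an edge of $Q$, a contradiction.

The claim gives $|N_H(R)\cap U|\leq3|R|$, and so $|R|>u$. Hence every
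vertex that lies in some pair of $D(H,e)$ lies in more than $u$ of
them. It follows that $|D(H,e)|\geq u^2/2$.

Now let $Q$ be a longest path through $e$ with ends $v$ and $w$. Since
$H$ is connected by Lemma~\ref{lem:conn}, $Q$ has at least three
vertices, and $Q+vw$ is a cycle through $e$. If this cycle is not
spanning, then some edge of $H$ joins one of its vertices $c$ to a
vertex outside it. Add that edge, and delete a cycle edge at $c$ other
than $e$. This gives a path through $e$ that is longer than $Q$.
\end{proof}

The following theorem finishes each of the three games.

\begin{theorem}\label{thm:core}
In the $(1:b)$ game on $E(G)$, Maker can play as follows. For as long
as he wishes, he reserves every $r$-th move and uses the others in any
way he likes. He then chooses any set $W$ with
$U\subseteq W\subseteq V$ and $|W|\leq2k^2u$.
\begin{itemize}
\item[(i)] In $O(\tau)$ further moves he makes $M[W]$ a $U$-expander.
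\item[(ii)] After that, given distinct $x,y\in W\setminus U$, he
obtains a Hamilton path of $M[W]$ from $x$ to $y$ in at most $|W|$
more moves, provided these lie within the first $kn$ rounds.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\cf$ consist of the sets $E(X,U\setminus Y)$, where $(X,Y)$
is a test pair. By (A1) and the choice of $q$, such a set has at least
$2(k+5)|X|q\ln n$ elements. Therefore
\[
\sum_{F\in\cf}2^{-|F|/q}
\leq\sum_{s\geq1}n^{(k+4)s}\,4^{-(k+5)s\ln n}
\leq\sum_{s\geq1}n^{-s}<\frac12 .
\]
Maker applies Lemma~\ref{lem:fake} to $\cf$ and chooses the sub-board
$E(W)$. By (A2) and \eqref{eq:par}, after $2|E(W)|/q+2=O(\tau)$
further moves he owns an edge of every member of $\cf$ that is
contained in $E(W)$.

Suppose that some $X\subseteq W$ with $1\leq|X|\leq u$ has at most
$3|X|+k$ neighbors in $U$ in the graph $M[W]$. Choose $Y\subseteq U$
of size $3|X|+k$ containing all of them. Then $E(X,U\setminus Y)$ is a
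member of $\cf$ that is contained in $E(W)$ and has no edge of Maker,
a contradiction.

(ii) Let $H$ denote the current graph $M[W]+xy$, where the pair $xy$
is added whether or not it is an edge of $G$. Before each of the moves
in question, $H$ is a $U$-expander with at most $kn$ edges. By
Lemma~\ref{lem:Posa} and (A4), the set $D(H,xy)$ contains a free edge.
Maker claims such an edge as long as $H$ has no Hamilton cycle through
$xy$. By Lemma~\ref{lem:Posa}, each of these moves creates such a
cycle or lengthens the longest path through $xy$, so at most $|W|$
moves are needed. Removing $xy$ from the cycle leaves the required
path in $M[W]$.
\end{proof}

In each game below, Stage~I consists of some $t\leq kn/2$ greedy
moves, interleaved with the reserved moves of Theorem~\ref{thm:core}.
By \eqref{eq:par}, it lasts at most $t+t/(r-1)=t+O(\tau)$ rounds.
Stage~II takes $O(\tau)$ rounds. The whole strategy thus fits into
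$kn/2+o(n)<kn$ rounds, so the provisos in Lemma~\ref{lem:greedy} and
Theorem~\ref{thm:core} are always met.

\section{The Perfect Matching Game}\label{sec:PM}

\begin{proof}[Proof of Theorem~\ref{thm:PM}]
Take $k=2$, and split $V\setminus U$ into sets $A,A'$ with
$|A|\leq|A'|\leq|A|+1$.

\textbf{Stage I:} Using Lemma~\ref{lem:greedy}(i), Maker claims a
matching $M_0$ of size $|A|-u$ between $A$ and $A'$. This takes at
most $n/2$ greedy moves.

\textbf{Stage II:} Let $W=V\setminus V(M_0)$. Then $U\subseteq W$ and
$7u\leq|W|\leq7u+1\leq2k^2u$. Maker picks two vertices of
$W\setminus U$ and uses Theorem~\ref{thm:core} to join them by a
Hamilton path of $M[W]$.

Alternate edges of this path cover all but at most one vertex of $W$.
Together with $M_0$ they form a matching of size $\lfloor n/2\rfloor$,
which Maker has built in $n/2+O(\tau)$ moves.
\end{proof}

\section{The Hamiltonicity Game}\label{sec:Ham}

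\begin{proof}[Proof of Theorem~\ref{thm:Ham}]
Again take $k=2$.

\textbf{Stage I:} Using Lemma~\ref{lem:greedy}(ii), Maker claims a
path $P$ in $V\setminus U$ that misses fewer than $2u$ vertices of
this set. This takes at most $n$ greedy moves. Let $x$ and $y$ be the
ends of $P$.

\textbf{Stage II:} Let $W=(V\setminus V(P))\cup\{x,y\}$. Then
$U\subseteq W$, $x,y\notin U$ and $|W|\leq7u+1\leq2k^2u$. Maker uses
Theorem~\ref{thm:core} to obtain a Hamilton path of $M[W]$ from $x$ to
$y$.

The two paths form a Hamilton cycle of $G$, which Maker has built in
$n+O(\tau)$ moves.
\end{proof}

\section{The $k$-Connectivity Game}\label{sec:Con}

\begin{proof}[Proof of Theorem~\ref{thm:Con}]
Split $V\setminus U$ into sets $A_1,\dots,A_{k-1}$ whose sizes differ
by at most one. Each has size at most $n/(k-1)$.

\textbf{Stage I:} For every $i$, Maker uses Lemma~\ref{lem:greedy}(ii)
to claim a path $P_i$ in $A_i$ that misses fewer than $2u$ vertices of
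$A_i$. The orders of these paths differ by at most $2u$. Then, for all
$i<j$, he uses Lemma~\ref{lem:greedy}(i) to claim a matching $M_{ij}$
between $V(P_i)$ and $V(P_j)$ that misses at most $4u$ vertices of
these two paths. The number of greedy moves is at most
\[
n+\binom{k-1}{2}\frac{n}{k-1}=\frac{kn}{2}.
\]

\textbf{Stage II:} Let $W$ consist of the vertices that lie on none of
the paths, the ends of the paths and, for all $i<j$, the vertices of
$P_i\cup P_j$ missed by $M_{ij}$. Then $U\subseteq W$ and
\[
|W|\leq5u+3u(k-1)+4u\binom{k-1}{2}=(2k^2-3k+6)u\leq2k^2u .
\]
Maker uses Theorem~\ref{thm:core}(i) to make $M[W]$ a $U$-expander.

He has now made at most $kn/2+O(\tau)$ moves, and it remains to check
that $M$ is $k$-connected. Let $S\subseteq V$ with $|S|\leq k-1$. By
Lemma~\ref{lem:conn}, $M[W]-S$ is connected. So it suffices to join
each vertex $v\notin W\cup S$ to $W\setminus S$ by a path in $M-S$.

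Say that $v$ lies on $P_i$. If $P_i$ has at most one vertex in $S$,
then $v$ reaches an end of $P_i$ along $P_i-S$, and this end is in
$W$. Otherwise at most $k-3$ vertices of $S$ lie outside $P_i$, so one
of the other $k-2$ paths, say $P_j$, avoids $S$. Since $v\notin W$, it
is matched to a vertex of $P_j$, and from there it reaches an end of
$P_j$.
\end{proof}

\section{Open problems}\label{sec:open}

Two questions raised in \cite{CFKL} are not settled by our argument.

\textbf{Smaller edge probabilities.} Do the three theorems hold, with
error term $o(n)$, already for $p=(1+\varepsilon)\ln n/n$ and $b=1$?
Our proof needs $u\ln n=o(n)$ to keep Stage~II short, and
$u^2p=\omega(n\ln n)$ for the union bound in (A4). These two
requirements are the source of the exponent $3$.

\textbf{The number of wasted moves.} We have shown that
$O(n\ln n/(np)^{1/3})$ extra moves suffice, and we have no reason to
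think that this is tight. What is the correct order of magnitude when
$np$ is polylogarithmic?

\end{document}
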